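\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\gc}{\gamma_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
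\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{\bfseries How Far Can One See in Hyperbolic Space?\\ Critical Visibility for $\lambda$-Geodesic Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider the region of $d$-dimensional hyperbolic space that is visible from a point through a Poisson process of $\lambda$-geodesic hyperplanes. For all $d\ge2$ and $\lambda\ge0$ we prove that, at the critical intensity, this region reaches distance $R$ with probability asymptotic to $\kappa_{d,\lambda}/R$, where $\kappa_{d,\lambda}$ is explicit. In particular, it is almost surely bounded. The formula extends to the whole near-critical regime, and we also find the exact tail asymptotics of the critical visible volume. The constant $\kappa_{d,\lambda}$ increases strictly with $\lambda$, but the shape of a large critical region is universal: after rescaling, it converges to the Brownian continuum random tree.
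\end{abstract}

\section{Introduction}

In Euclidean space, a stationary and isotropic Poisson process of hyperplanes or balls confines the view of an observer to a bounded set, however small its intensity. In the hyperbolic space $\HH^d$ of curvature $-1$, the exponential growth of spheres competes with the exponential cost of a free line of sight, and a phase transition results.

The obstacles in this paper are \emph{$\lambda$-geodesic hyperplanes}, that is, complete hypersurfaces all of whose principal curvatures equal $\lambda\ge0$. They are totally geodesic for $\lambda=0$, equidistant hypersurfaces for $0<\lambda<1$, horospheres for $\lambda=1$ and spheres for $\lambda>1$. Fix an origin $o\in\HH^d$. For $s>0$ and $u\in\Sp$, let $H(s,u)$ be the $\lambda$-geodesic hyperplane which bends away from $o$ and whose point nearest to $o$ lies at distance $s$ in direction $u$. Let $\eta$ be the Poisson process of these hypersurfaces with intensity measure
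\begin{equation}\label{eq:mu}
\mu(\dint s,\dint u)=\gamma\,(\cosh s+\lambda\sinh s)^{d-1}\,\dint s\,\sigma(\dint u),
\end{equation}
where $\gamma>0$ and $\sigma$ is the uniform probability measure on $\Sp$. The \emph{visibility region} and its radius are
\[
Z=Z_{\gamma,\lambda,d}:=\{x\in\HH^d:\text{no $H\in\eta$ meets }[o,x]\},\qquad \rad Z:=\sup_{x\in Z}\dist(o,x).
\]
We write $V_R\subset\Sp$ for the set of directions of the points of $Z$ at distance $R$ from $o$.

For $\lambda\in[0,1]$ this model is due to Kabluchko, Mattutat and Th\"ale \cite{KMT}. With
\[
\gc:=\sqrt\pi\,(d-1)^2\,\frac{\Gamma(\frac{d-1}2)}{\Gamma(\frac d2)},
\]
they proved that
\begin{itemize}
\item $\PP(\rad Z=\infty)$ is positive for $\gamma<\gc$ and zero for $\gamma>\gc$, and it is zero for $\gamma=\gc$ if $d=2$;
\item $\E\vol(Z)$ does not depend on $\lambda$ and is finite exactly for $\gamma>\gc$.
\end{itemize}
They left the critical case open for $d\ge3$. For $\lambda=0$, the threshold and the mean volume go back to \cite{BJST,BHT,GKT,PB}, and B\"uhler, Gusakova and Recke \cite{BGR} proved boundedness at criticality in all dimensions, without a rate. For $\lambda>1$ the model is a Boolean model of balls conditioned not to cover $o$, whose threshold was found by Lyons \cite{Lyons}. The closest quantitative work is that of Tykesson and Calka \cite{TC}. For balls and lines in the hyperbolic \emph{plane} they determined $\PP(\rad Z>R)$ up to constant factors when $\gamma\ge\gc$, finding the order $1/R$ at criticality. For balls they also showed that $\PP(\rad Z=\infty)$ has order $\gc-\gamma$. Their upper bounds use the ordering of the circle of directions.

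We obtain exact asymptotics, in every dimension and for every $\lambda\ge0$. Put
\[
\delta:=(d-1)\Big(1-\frac\gamma\gc\Big),\qquad \Lambda(t,R):=\int_t^Re^{-\delta s}\,\dint s,\qquad\omega_d:=\frac{2\pi^{d/2}}{\Gamma(\frac d2)}.
\]
Let $\psi(p)$ be the $\sigma$-measure of a cap of angular radius $\arcsin(1/p)$, and define
\begin{equation}\label{eq:kappa}
\kappa=\kappa_{d,\lambda}:=\frac{\gc\,e^{\gc J}}{2^{d-2}(d-1)^2},\qquad
J:=\int_1^\infty\psi(p)\Big(\frac{p^{d-1}}{\sqrt{p^2-1}}-\frac{p^{d-1}}{\sqrt{p^2-1+\lambda^2}}\Big)\dint p.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\lambda\ge0$.
\begin{itemize}
\item[(a)] For every $\gamma>0$, the product $\Lambda(0,R)\,\PP(\rad Z>R)$ has a limit in $(0,\infty)$ as $R\to\infty$. In particular, $Z$ is almost surely bounded if and only if $\gamma\ge\gc$.
\item[(b)] If $R\to\infty$ and $\gamma\to\gc$, at arbitrary relative speeds, then
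\[
\PP(\rad Z>R)\sim\frac{\kappa}{\Lambda(0,R)},
\]
and, conditionally on $\rad Z>R$, the ratio of $\sigma(V_R)$ to its conditional mean converges in law to a standard exponential variable. In particular,
\begin{align*}
\PP(\rad Z_{\gc,\lambda,d}>R)&\sim\kappa/R&&\text{as }R\to\infty,\\
\PP(Z_{\gamma,\lambda,d}\text{ is unbounded})&\sim\kappa\,(d-1)(1-\gamma/\gc)&&\text{as }\gamma\uparrow\gc.
\end{align*}
\item[(c)] If $\gamma=\gc$, then
\[
\PP(\vol(Z)>y)\sim\Big(\frac{\omega_d\,\kappa}{2^{d-1}\pi\,y}\Big)^{1/2}\qquad\text{as }y\to\infty.
\]
\end{itemize}
\end{theorem}

For example, $\kappa_{2,0}=\pi$, $\kappa_{2,1}=\frac\pi2e^{\pi/2}$ and $\kappa_{3,0}=1$. By \eqref{eq:kappa}, $\kappa_{d,\lambda}$ is strictly increasing in $\lambda$. Thus the independence of $\lambda$ discovered in \cite{KMT} extends to the critical exponents but not to the amplitudes. We do not have a closed formula for the limit in (a) when $\gamma\neq\gc$.

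Our second result describes a large critical region as a whole. Let $\bn$ be It\^o's measure of positive excursions $\mathbf e\colon[0,\zeta]\to[0,\infty)$ of standard Brownian motion, normalized so that
\begin{equation}\label{eq:ito}
\bn(\sup\mathbf e>h)=\frac1{2h},\qquad\bn(\zeta>y)=\frac1{\sqrt{2\pi y}}.
\end{equation}
The \emph{Brownian continuum random tree} $\cT$ \cite{Aldous,LG} is the quotient of $[0,\zeta]$ by the pseudo-metric $\mathbf e(s)+\mathbf e(t)-2\min_{[s,t]}\mathbf e$. It is rooted at $0$ and carries the image of Lebesgue measure. Let $\cZ_R$ be the closure of $Z$, rooted at $o$, with the metric $\dist/R$ and the measure $\vol(\,\cdot\cap Z)/(\beta R^2)$, where $\beta:=2^{-d}\omega_d/\kappa$.

\begin{theorem}\label{thm:crt}
Let $d\ge2$, $\lambda\ge0$ and $\gamma=\gc$. As $R\to\infty$, the law of $\cZ_R$ given $\rad Z>R$ converges to the law of $\cT$ under $\bn(\,\cdot\mid\sup\mathbf e>1)$, in the rooted Gromov--Hausdorff--Prokhorov topology of \cite{ADH}.
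\end{theorem}

For $\lambda=0$ this is the scaling limit of the zero cell of the critical Poisson hyperplane tessellation. To our knowledge, the exact asymptotics and the scaling limit are new even for $d=2$ and $\lambda=0$.

Part (b) of Theorem \ref{thm:main} is an analogue of the theorems of Kolmogorov and Yaglom on branching processes. As in Lyons, Pemantle and Peres \cite{LPP}, we use size-biasing, which here means conditioning on one free line of sight. The model has no exact branching property, and two estimates take its place. The first shows that the correlations of visible points asymptotically factorize along binary trees; it uses a tree-graph bound in the spirit of \cite{AN}. The second shows that a region which reaches far is unlikely to be thin. It is obtained by applying the first estimate on many nearly independent scales. Survival asymptotics were derived from moments for high-dimensional lattice models in \cite{HH}. For Theorem \ref{thm:crt} we follow the established route of combining a method of moments for metric measure spaces, see \cite{FR}, with a lower mass bound, see \cite{ALW}.

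Visibility to infinity is a problem of covering the sphere by random caps. In flat space, coverage at criticality is known for the scale-invariant ball model \cite{BJT}, and Zhou \cite{Zhou} recently gave an exact criterion for covering a torus by random balls. Boundedness at $\gc$ is a spherical counterpart of these qualitative results, which we do not use. Other recent work concerns the second volume moment of the zero cell and its critical divergence \cite{BT}, mean values for hyperbolic hyperplane tessellations \cite{GuKT}, and visibility on harmonic manifolds \cite{HT}.

Section \ref{sec:background} describes the shadows of the obstacles, and Section \ref{sec:moments} treats correlations and moments. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Section \ref{sec:radius}. Theorem \ref{thm:crt} and part (c) follow in Section \ref{sec:tree}.

\section{Background material}\label{sec:background}

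Throughout, $n:=d-1$ and $a:=n\gamma/\gc$, so that $\delta=n-a$. We say ``hyperplane'' for ``$\lambda$-geodesic hyperplane''. Positive constants $c,C$ may change from line to line. They depend only on $d$, $\lambda$, an upper bound for $\gamma$ and, in Section \ref{sec:moments}, the number $m$ of points.

\subsection{Polar coordinates and cones}

Let $(r,v)$ be the point at distance $r$ from $o$ in direction $v$. We allow $r=\infty$ for ideal points. Open balls are denoted by $B(x,r)$, and $B_r:=B(o,r)$. For $v,w\in\Sp$ and $t\ge0$ put
\begin{gather*}
\tau(v,w):=-\log\tfrac12\|v-w\|,\qquad D(v,t):=\{w:\tau(v,w)\ge t\},\\
\sC(v,t):=\{(r,w):t\le r\le\infty,\ w\in D(v,t)\}.
\end{gather*}
We call $\sC(v,t)$ a \emph{cone}. We fix a direction $e_1$ and abbreviate $D_t:=D(e_1,t)$. If $w$ is uniform, the angle $\theta=\angle(v,w)$ has density $(n^2/\gc)\sin^{n-1}\theta$. Hence $\tau(v,w)=-\log\sin(\theta/2)$ has density
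\begin{equation}\label{eq:density}
K_0\,e^{-nt}(1-e^{-2t})^{n/2-1},\qquad K_0:=2^nn^2/\gc,
\end{equation}
and $ce^{-nt}\le\sigma(D_t)\le Ce^{-nt}$. Note that $K:=K_0e^{-\gc J}$ equals $2/\kappa$.

For $x=(r,v)$ and $y=(r',w)$ let $x\wedge y:=\min\{r,r',\tau(v,w)\}$. This is roughly the distance from $o$ at which $[o,x]$ and $[o,y]$ separate. Since $e^{-\tau}$ is a metric,
\begin{equation}\label{eq:ultra}
x\wedge z\ge\min\{x\wedge y,\,y\wedge z\}-\log2,
\end{equation}
and likewise for $\tau$. The law of cosines reads $\cosh\dist(x,y)=(1-e^{-2\tau})\cosh(r-r')+e^{-2\tau}\cosh(r+r')$ with $\tau=\tau(v,w)$. It implies
\begin{equation}\label{eq:dist}
|\dist(x,y)-(r+r'-2(x\wedge y))|\le C.
\end{equation}

\subsection{Shadows of $\lambda$-geodesic hyperplanes}

A hyperplane \emph{hides} $x$ if it meets the segment (or ray) from $o$ to $x$. Let $\cF(x)$ be the set of hyperplanes that hide $x$. Then
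\begin{equation}\label{eq:crofton}
\mu(\cF(r,v))=ar.
\end{equation}
For $\lambda\le1$ this is \cite[Corollary 4.7]{KMT}. For $\lambda>1$ the obstacles are spheres of radius $R_\lambda=\operatorname{artanh}(1/\lambda)$, and $\cosh s+\lambda\sinh s=\sinh(s+R_\lambda)/\sinh R_\lambda$. So their centres have constant intensity $\gamma/(\omega_d\sinh^nR_\lambda)$ outside $B_{R_\lambda}$. The $R_\lambda$-neighbourhood of the segment, with $B_{R_\lambda}$ removed, has volume $r\,\pi^{n/2}\sinh^n(R_\lambda)/\Gamma(\frac n2+1)$. This gives \eqref{eq:crofton} again.

Put $p=p(s):=\cosh s+\lambda\sinh s$ and $q:=p'(s)$, so that $q^2=p^2-1+\lambda^2$. In the hyperboloid model, the hyperplane through $o$ with inner normal $u$ has convex side $\{\sinh r\,\langle u,v\rangle\ge\lambda(\cosh r-1)\}$. Translating by $s$, we find that the convex side of $H(s,u)$ is
\[
\{(r,v):p\,\langle u,v\rangle\ge f(r)\},\qquad f(r):=\frac{q\cosh r-\lambda}{\sinh r}.
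\]
Hence the \emph{shadow} $S_r(H):=\{v:H\text{ hides }(r,v)\}$ of $H=H(s,u)$ is empty for $r<s$. For $r\ge s$ it is a cap with centre $u$, closed if $r<\infty$, whose angular radius is given by
\begin{equation}\label{eq:alpha}
1-\cos\alpha_r(s)=1-\inf_{0<\ell\le r}\frac{f(\ell)}p=\sup_{0\le\ell\le r-s}\frac{\sinh\ell-\lambda(\cosh\ell-1)}{p(s)\sinh(s+\ell)}.
\end{equation}
We claim that
\begin{equation}\label{eq:alphabounds}
\alpha_\infty(s)=\arcsin(1/p)\le Ce^{-s},\qquad0\le\alpha_\infty(s)-\alpha_r(s)\le Ce^{-r}\quad(r\ge s).
\end{equation}
Indeed, $f'(\ell)=(\lambda\cosh\ell-q)/\sinh^2\ell$, so $\inf f=\sqrt{q^2-\lambda^2}=\sqrt{p^2-1}$. Moreover, $f'(\ell)\ge-q/\sinh^2\ell$ and $q\le(1+\lambda)p$, whence
\[
1-\cos(\alpha_\infty-\alpha_r)\le\cos\alpha_r-\cos\alpha_\infty\le(1+\lambda)(\coth r-1).
\]
This proves the second bound for $r\ge1$, and it is trivial for $r<1$.

Only finitely many hyperplanes of $\eta$ meet a given ball. So $Z$ and $V_R$ are open, and the events $\{\rad Z>R\}$, $\{V_R\ne\varnothing\}$ and $\{\sigma(V_R)>0\}$ coincide.

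We say that $H$ \emph{cuts} a cone if it hides some but not all of its points.

\begin{lemma}\label{lem:cut}
There is $c_0\ge1$, depending only on $\lambda$, with the following properties.
\begin{itemize}
\item[(a)] If $H(s,u)$ hides $(r,v)$, then $s\le r$ and $\tau(u,v)\ge s-c_0+1$. If it hides both $x$ and $y$, then $s\le x\wedge y+c_0$.
\item[(b)] For $b\ge0$ and $t\le b+c_0$ we have $\mu\{H(s,u):s\le t,\ H\text{ cuts }\sC(v,b)\}\le Ce^{t-b}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:alphabounds} and \eqref{eq:ultra}. For (b), suppose that $H(s,u)$ cuts $\sC(v,b)$. If $s\le b$, then \eqref{eq:alphabounds} gives $|\angle(u,v)-\alpha_\infty(s)|\le Ce^{-b}$. If $b<s\le b+c_0$, it gives $\angle(u,v)\le Ce^{-b}$. In both cases $u$ lies in a set of measure at most $Ce^{-(n-1)s-b}$. Now multiply by $\gamma p(s)^n\le Ce^{ns}$ and integrate over $s\le t$.
\end{proof}

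\section{Joint visibility of several points}\label{sec:moments}

\subsection{Correlation functions}

The dependence of $\kappa$ on $\lambda$ originates in the following computation.

\begin{lemma}\label{lem:two}
If $\tau(v,w)=t<\infty$, then $\mu(\cF(\infty,v)\cap\cF(\infty,w))=at-\gamma J(t)$, where $J(t)\in[0,J]$ does not depend on $\gamma$, and $J(t)\to J<\infty$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $\psi_t(p)$ be the measure of the set of $u$ within angle $\arcsin(1/p)$ of both $v$ and $w$. By \eqref{eq:alphabounds} and the substitution $p=p(s)$, the quantity in question is
\[
\gamma\int_1^\infty\frac{\psi_t(p)\,p^n}{\sqrt{p^2-1+\lambda^2}}\,\dint p.
\]
For $\lambda=0$ the measure $\mu$ is isometry-invariant, and almost every hyperplane meets either none or two of the sides of the triangle with vertices $o$, $x=(r,v)$, $y=(r,w)$. So \eqref{eq:crofton} gives $\mu(\cF(x)\cap\cF(y))=a(r-\frac12\dist(x,y))$. This tends to $at$ as $r\to\infty$, because $\sinh(\frac12\dist(x,y))=e^{-t}\sinh r$. For general $\lambda$ we subtract the two integrals and obtain the claim, with $J(t)$ defined as in \eqref{eq:kappa} with $\psi_t$ in place of $\psi$. Finally, $\psi_t\le\psi\le Cp^{-n}$ and $\psi_t\to\psi$, so dominated convergence applies.
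\end{proof}

For $\bx=(x_1,\dots,x_m)$ with $x_i=(r_i,v_i)\in\HH^d$ define
\[
\rho(\bx):=e^{a(r_1+\dots+r_m)}\,\PP(x_1,\dots,x_m\in Z),\qquad h(\bx):=\min_{i,j}x_i\wedge x_j,
\]
where $i=j$ is allowed. Write $\bx_I=(x_i)_{i\in I}$ and $\cF_I=\bigcup_{i\in I}\cF(x_i)$. For a partition $\{I,I'\}$ of $\{1,\dots,m\}$, the formula for Poisson void probabilities gives
\begin{equation}\label{eq:factor}
\rho(\bx)=\rho(\bx_I)\,\rho(\bx_{I'})\,e^{\mu(\cF_I\cap\cF_{I'})}.
\end{equation}

\begin{lemma}\label{lem:treegraph}
We have $\rho(\bx)\le C\prod_{j=2}^m\sum_{i<j}e^{a(x_i\wedge x_j)}$. Moreover, for all $x$, $r$ and $0\le t_1\le t_2$,
\begin{equation}\label{eq:onestep}
\int\one\{t_1\le x\wedge(r,w)\le t_2\}\,e^{a(x\wedge(r,w))}\,\sigma(\dint w)\le C\Lambda(t_1,t_2+1).
\end{equation}
\end{lemma}
\begin{proof}
Let $b=\max_{i<m}x_i\wedge x_m$. A hyperplane that hides $x_m$ and some $x_i$ with $i<m$ has $s\le b+c_0$. It either hides $(b,v_m)$ or cuts $\sC(v_m,b)$. By \eqref{eq:crofton} and Lemma \ref{lem:cut}, these hyperplanes have measure at most $ab+C$. The first claim follows from \eqref{eq:factor} by induction. For the second, the set where $x\wedge(r,w)\in[t_1+k,t_1+k+1]$ has measure at most $Ce^{-n(t_1+k)}$ and contributes at most $Ce^{-\delta(t_1+k)}$. Sum over the integers $0\le k\le t_2-t_1$.
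\end{proof}

\subsection{Convergence of the moment measures}

A sequence of triples $(\gamma,t,R)$ is \emph{near-critical} if $t\ge0$, $\gamma\to\gc$ and $R-t\to\infty$. Along such a sequence write $\Lambda=\Lambda(t,R)$ and define the bijection $\phi\colon[t,R]\to[0,1]$ by $\phi(s)=\Lambda(t,s)/\Lambda$. Then
\begin{equation}\label{eq:flat}
\max_{[t,R]}\phi'=\max_{s\in[t,R]}\frac{e^{-\delta s}}\Lambda=\Big(\int_0^{R-t}e^{-|\delta|s}\,\dint s\Big)^{-1}\longrightarrow0.
\end{equation}
Fix a probability measure $\sT_1$ on $[0,1]$. Let $\Pi$ be the law of $(r,v)$ when $(\phi(r),v)$ has law $\sT_1\otimes\sigma$. Let $\sM_m$ be the measure on $[0,1]^{m\times m}$ obtained as the image of
\[
\Lambda^{1-m}\,\one\{h(\bx)\ge t\}\,\rho(\bx)\,\Pi^m(\dint\bx)\quad\text{under}\quad\Phi(\bx):=(\phi(x_i\wedge x_j))_{i,j\le m}.
\]
For matrices $\bb,\bb'$ indexed by $I$ and $I'$, let $\bb\oplus_z\bb'$ have diagonal blocks $\bb,\bb'$ and all other entries equal to $z$. Let $\min(\bb,\bb')$ be the smallest entry of $\bb$ and $\bb'$. For $m\ge2$ define $\sT_m$ recursively by
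\begin{equation}\label{eq:T}
\int F\,\dint\sT_m=\sum_{\{I,I'\}}\iint\int_0^{\min(\bb,\bb')}F(\bb\oplus_z\bb')\,\dint z\;\sT_{|I|}(\dint\bb)\,\sT_{|I'|}(\dint\bb'),
\end{equation}
where the sum is over unordered partitions of $\{1,\dots,m\}$ into two nonempty sets.

\begin{prop}\label{prop:moments}
Along every near-critical sequence, $\sM_m\to K^{m-1}\sT_m$ weakly for each $m\ge1$.
\end{prop}
\begin{proof}
We use induction, starting from $\sM_1=\sT_1$. Let $m\ge2$ and fix $L\ge4$. Given a partition $\{I,I'\}$, put $v=v_{\min I}$, $v'=v_{\min I'}$ and $\tau=\tau(v,v')$. We say that $\bx$ \emph{splits} along $\{I,I'\}$ if $h(\bx_I)\ge\tau+L$ and $h(\bx_{I'})\ge\tau+L$. In this case the triangle inequality for $e^{-\tau(\cdot,\cdot)}$ gives
\begin{equation}\label{eq:cross}
|x_k\wedge x_l-\tau|\le1\qquad(k\in I,\ l\in I').
\end{equation}
So $k$ and $l$ lie in the same block exactly when $x_k\wedge x_l>h(\bx)+2$. In particular, $\bx$ splits along at most one partition.

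\emph{Step 1: Configurations that do not split are negligible.} Choose $i\ne j$ with $x_i\wedge x_j=h:=h(\bx)$. Suppose that every $k$ satisfies $x_k\wedge x_i\ge h+L+2$ or $x_k\wedge x_j\ge h+L+2$. By \eqref{eq:ultra}, these alternatives define a partition with $i\in I$, $j\in I'$ and $h(\bx_I),h(\bx_{I'})\ge h+L+1$. Also $\tau(v_i,v_j)=h$, so $\tau\le h+1$ by the triangle inequality, and $\bx$ splits. Therefore, if $\bx$ does not split, one of the following holds:
\begin{itemize}
\item[(i)] $x_i\wedge x_j\in[r_k-L-2,r_k]$ for some $k\in\{i,j\}$;
\item[(ii)] for some $k\notin\{i,j\}$, both $x_k\wedge x_i$ and $x_k\wedge x_j$ lie in $[x_i\wedge x_j,\,x_i\wedge x_j+L+2]$.
\end{itemize}
Fix $i,j,k$ and the radii. Relabel the points so that $i,j$, followed by $k$ in case (ii), come first. Apply Lemma \ref{lem:treegraph} and integrate over $v_m,\dots,v_2$ in this order, subject to $h(\bx)\ge t$. Each integration gives a factor at most $C\Lambda$. The one over $v_2$ in case (i), or over $v_3$ in case (ii), involves an interval of length at most $L+2$, and gives $o(\Lambda)$ by \eqref{eq:flat}. So these configurations contribute $o(1)$ to $\sM_m$. The same argument shows that configurations with $h(\bx)\in[t,t+1]$ contribute $o(1)$, and that the total mass of $\sM_m$ is bounded.

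\emph{Step 2: Configurations that split.} It remains to consider those $\bx$ which split along a given partition with $\tau\ge t+1$. They satisfy $h(\bx)\ge t$ by \eqref{eq:cross}. A hyperplane in the symmetric difference of $\cF_I\cap\cF_{I'}$ and $\cF(\infty,v)\cap\cF(\infty,v')$ has $s\le\tau+1+c_0$, and it cuts $\sC(v,\tau+L)$ or $\sC(v',\tau+L)$. By \eqref{eq:factor} and Lemmas \ref{lem:cut} and \ref{lem:two},
\[
\rho(\bx)=\rho(\bx_I)\rho(\bx_{I'})\exp\big(a\tau-\gamma J(\tau)+O(e^{-L})\big).
\]
By \eqref{eq:flat} and \eqref{eq:cross}, $\Phi(\bx)=\Phi(\bx_I)\oplus_{\phi(\tau)}\Phi(\bx_{I'})+o(1)$ uniformly. Under $\Pi^m$ the two blocks can be rotated separately. Hence $\tau$ has density \eqref{eq:density} and is independent of the values of $\rho$, $h$ and $\Phi$ on the two blocks. For continuous $F\ge0$, the contribution to $\int F\,\dint\sM_m$ is therefore
\[
o(1)+e^{O(e^{-L})}\iint G(\bb,\bb')\,\sM_{|I|}(\dint\bb)\,\sM_{|I'|}(\dint\bb'),
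\]
where, with $K_\gamma(\tau):=K_0(1-e^{-2\tau})^{n/2-1}e^{-\gamma J(\tau)}$,
\[
G(\bb,\bb')=\int_{t+1}^{R-L}K_\gamma(\tau)\,\one\{\phi(\tau+L)\le\min(\bb,\bb')\}\,F(\bb\oplus_{\phi(\tau)}\bb')\,\phi'(\tau)\,\dint\tau.
\]
The function $K_\gamma$ is bounded on $[1,\infty)$ and tends to $K$ as $\tau\to\infty$ and $\gamma\to\gc$. By \eqref{eq:flat} and the substitution $z=\phi(\tau)$, $G$ converges uniformly to the continuous function $K\int_0^{\min(\bb,\bb')}F(\bb\oplus_z\bb')\,\dint z$. Now apply the induction hypothesis, sum over the partitions and let $L\to\infty$.
\end{proof}

For $A\subset\Sp$ put $M_R(A):=e^{aR}\sigma(V_R\cap A)$, and let $M_R:=M_R(\Sp)$, so that $\E M_R=1$. Let $\PP_R^*$ be the conditional law given $e_1\in V_R$. Under $\PP_R^*$, the process $\eta$ is Poisson with intensity $\mu$ restricted to the complement of $\cF(R,e_1)$.

\begin{coro}\label{cor:gamma}
Along every near-critical sequence, the law of $\kappa M_R(D_t)/\Lambda(t,R)$ under $\PP_R^*$ converges to the law with density $ye^{-y}$ on $(0,\infty)$.
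\end{coro}
\begin{proof}
Let $\sT_1$ be the unit mass at $1$. For $z<1$, let $g_m(z)$ be the $\sT_m$-measure of the matrices with all entries larger than $z$. Then $g_1=1$ and $g_m(z)=\frac12\sum_{k=1}^{m-1}\binom mk\int_z^1g_kg_{m-k}$, so $g_m(z)=m!\,((1-z)/2)^{m-1}$. By rotation invariance,
\[
\E_R^*M_R(D_t)^m=\int\one\{v_1,\dots,v_m\in D(v_0,t)\}\,\rho((R,v_0),\dots,(R,v_m))\,\dint\sigma^{m+1}.
\]
The domain of integration lies between $\{h\ge t\}$ and $\{h\ge(t-1)_+\}$, and $\Lambda((t-1)_+,R)\sim\Lambda$ by \eqref{eq:flat}. By Proposition \ref{prop:moments}, the integral is asymptotic to $(m+1)!\,(K\Lambda/2)^m=(m+1)!\,(\Lambda/\kappa)^m$. The moments $(m+1)!$ determine the stated law.
\end{proof}

\section{Visibility to large distances}\label{sec:radius}

Size-biasing suppresses configurations in which $V_R$ is nonempty but very small, so Corollary \ref{cor:gamma} alone gives no upper bound on $\PP(V_R\neq\varnothing)$. We first control these configurations.

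\subsection{Small sets of visible directions}

Let $\cG_R(w)\subset\cF(R,w)$ be the set of hyperplanes that hide the whole cone $\sC(w,R)$, and let $\cG_R:=\cG_R(e_1)$. By \eqref{eq:crofton} and Lemma \ref{lem:cut},
\begin{equation}\label{eq:G}
aR-C\le\mu(\cG_R)\le aR.
\end{equation}
Let $\PP_R^\circ$ be the conditional law given $\eta(\cG_R)=0$. This event contains $\{V_R\cap D_R\ne\varnothing\}$. Define
\[
X_{t,R}:=\frac{\Lambda(t,R)}{\max\{e^{-\delta R},M_R(D_t)\}}.
\]
For a Borel set $U\subset\Sp$, with the convention $0/0=0$, Fubini's theorem gives
\begin{equation}\label{eq:average}
\one\{\sigma(U)>0\}=\int\frac{\sigma(U\cap D(w,R))}{\sigma(D_R)\,\sigma(U)}\,\sigma(\dint w),
\end{equation}
and the integrand is at most $1/\max\{\sigma(D_R),\sigma(U)\}$. Taking $U=V_R$, we obtain for every rotation-invariant event $E$ that
\begin{equation}\label{eq:palm}
\PP(\{\rad Z>R\}\cap E)=\frac{e^{-\mu(\cG_R)}}{\sigma(D_R)}\,\E_R^\circ\Big[\frac{\sigma(V_R\cap D_R)}{\sigma(V_R)}\one_E\Big]\le\frac{C\,\E_R^\circ[X_{0,R}\one_E]}{\Lambda(0,R)}.
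\end{equation}
The point of the next result is that the exponent exceeds $1$.

\begin{prop}\label{prop:small}
There is $\delta_0>0$ such that $\PP_R^\circ(X_{t,R}\ge z)\le Cz^{-3/2}$ whenever $|\delta|\le\delta_0$, $0\le t<R$ and $z>0$.
\end{prop}
\begin{proof}
We may assume $|\delta|\le1$. Let $g>c_0$ be a constant, depending only on $d$ and $\lambda$, to be chosen in Step 3.

\emph{Step 1: One annulus.} We claim that there are $\ell\ge2g$ and $\eps_0>0$ with the following property. If
\[
|\delta|\le1/\ell,\qquad0\le t<t'\le R-\ell,\qquad\Lambda(t',R)=2^{-7}\Lambda(t,R),
\]
then $t'-t>\ell$, and the annulus $A=D_t\setminus D_{t'-2g}$ satisfies
\begin{equation}\label{eq:annulus}
\PP_R^\circ\big(M_R(A)\le\eps_0\Lambda(t,R)\big)\le2^{-13}.
\end{equation}
If $t'-t\le\ell$, then $\Lambda(t,t')\le3\ell e^{-\delta t'}\le9\Lambda(t',R)$, which contradicts $\Lambda(t,t')=127\Lambda(t',R)$.

For \eqref{eq:annulus}, take any sequence of admissible parameters with $\ell\to\infty$. We have $M_R(D_t)=M_R(A)+M_R(D_{t'-2g})$, and both summands are decreasing functions of $\eta$. By the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}, the Laplace transform of the sum under $\PP^*_R$ is at least the product of the two Laplace transforms. Since $\Lambda(t'-2g,R)\sim2^{-7}\Lambda(t,R)$, two applications of Corollary \ref{cor:gamma} and Markov's inequality give, for every $\theta>0$,
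\[
\limsup\PP_R^*\big(M_R(A)\le\eps_0\Lambda(t,R)\big)\le e^{\theta\kappa\eps_0}\Big(\frac{1+2^{-7}\theta}{1+\theta}\Big)^2.
\]
Choose $\theta$ large and then $\eps_0$ small, independently of the sequence, so that the right-hand side is less than $2^{-13}$. To pass from $\PP_R^*$ to $\PP_R^\circ$, we add an independent Poisson process on $\cF(R,e_1)\setminus\cG_R$. Its hyperplanes cut $\sC(e_1,R)$, and those with $S_R(H)\cap A\neq\varnothing$ have $s\le t'+c_0$. By Lemma \ref{lem:cut}, they change $M_R(A)$ with probability at most $Ce^{-\ell}$. So \eqref{eq:annulus} holds eventually along every such sequence, which proves the claim. Put $\delta_0=1/\ell$.

\emph{Step 2: Many annuli.} It suffices to show that
\begin{equation}\label{eq:small}
\PP_R^\circ(M_R(D_t)\le y)\le C\big(y/\Lambda(t,R)\big)^{3/2}\qquad\text{for }y\ge e^{-\delta R}.
\end{equation}
Let $N$ be the largest integer with $2^{-7N}\Lambda(t,R)\ge y\max\{3\ell,1/\eps_0\}$. If $N\le0$, then \eqref{eq:small} is trivial. Otherwise define $t=t_0<\dots<t_N$ by $\Lambda(t_j,R)=2^{-7j}\Lambda(t,R)$. As $\Lambda(t_N,R)\ge3\ell e^{-\delta R}$, we have $t_N\le R-\ell$. So Step 1 applies to $A_j:=D_{t_j}\setminus D_{t_{j+1}-2g}$ for $0\le j<N$.

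Define the \emph{level} of $H=H(s,u)$ by $\lev H:=\min\{s,\tau(u,e_1)\}$. By Lemma \ref{lem:cut}(a) and \eqref{eq:ultra}, every $w\in S_R(H)$ satisfies
\begin{equation}\label{eq:level}
\tau(w,e_1)\ge\lev H-c_0,\qquad\lev H\ge\min\{s,\tau(w,e_1)\}-c_0.
\end{equation}
Let $W_j$ be defined like $M_R(A_j)$, but using only the hyperplanes with level in $(t_j-g,t_{j+1}-g]$. The $W_j$ are independent under $\PP_R^\circ$. Since $W_j\ge M_R(A_j)$, we have $\PP_R^\circ(W_j\le y)\le2^{-13}$.

Say that $H$ \emph{spoils} $j\in\{0,\dots,N-1\}$ if $\lev H\le t_j-g$ and $S_R(H)$ meets $D_{t_j}$. By \eqref{eq:level}, hyperplanes of level above $t_{j+1}-g$ cast no shadow on $A_j$. Hence $W_j=M_R(A_j)$ unless some $H\in\eta$ spoils $j$.

\emph{Step 3: Few annuli are spoiled.} The indices spoiled by $H$ form an interval; let $k(H)$ be their number. Suppose that $H\notin\cG_R$ spoils exactly $i,\dots,i+k-1$, where $k\ge1$. Then $s\le t_i-g+c_0$ by \eqref{eq:level}. Also $H$ cuts $\sC(e_1,t_{i+k-1})$, because this cone contains $\sC(e_1,R)$. Since $t_{j+1}-t_j\ge g$, Lemma \ref{lem:cut} bounds the measure of these hyperplanes by $C_1e^{-gk}$, with $C_1$ independent of $g$. Choose $g$ so that $C_1\sum_{k\ge1}2^{120k}e^{-gk}\le\log2$. The exponential formula for Poisson processes then gives
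\[
\E_R^\circ\,2^{120\sum_{H\in\eta}k(H)}\le2^N.
\]
So at least $N/10$ indices are spoiled with probability at most $2^{-11N}$. If fewer are spoiled and $M_R(D_t)\le y$, then $W_j\le y$ for at least $9N/10$ indices. Altogether,
\[
\PP_R^\circ(M_R(D_t)\le y)\le2^{-11N}+2^N2^{-13\cdot9N/10}\le2\,(2^{-7N})^{3/2}.
\]
By the maximality of $N$, this proves \eqref{eq:small}.
\end{proof}

\subsection{The near-critical regime}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Write $\Lambda=\Lambda(0,R)$ and $Y=\kappa M_R/\Lambda$. Let $F$ be bounded and continuous, and let $\eps>0$. By rotation invariance, the law of $M_R$ under $\PP_R^*$ is its size-biased law under $\PP$. So Corollary \ref{cor:gamma} with $t=0$ gives
\[
\frac\Lambda\kappa\,\E\big[F(Y)\one\{Y>\eps\}\big]=\E_R^*\Big[\frac{F(Y)}Y\one\{Y>\eps\}\Big]\longrightarrow\int_\eps^\infty F(y)e^{-y}\,\dint y.
\]
By \eqref{eq:flat}, eventually $e^{-\delta R}\le\eps\Lambda/\kappa$. Then \eqref{eq:palm} and Proposition \ref{prop:small} yield
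\[
\Lambda\,\PP(0<Y\le\eps)\le C\,\E_R^\circ\big[X_{0,R}\one\{X_{0,R}\ge\kappa/\eps\}\big]\le C\sqrt\eps.
\]
Letting $\eps\downarrow0$ proves both $\Lambda\,\PP(\rad Z>R)\to\kappa$ and the exponential limit law. At $\gamma=\gc$ we have $\Lambda=R$. For $\gamma<\gc$, choose $R=R(\gamma)\ge1/\delta$ so large that $\Lambda\,\PP(\rad Z>R)$ is within $\delta$ of its limit $\PP(\rad Z=\infty)/\delta$. Letting $\gamma\uparrow\gc$ gives the last assertion.
\end{proof}

\subsection{The case $\gamma\ne\gc$}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
By Lemma \ref{lem:treegraph}, $\PP(\rad Z>R)\ge1/\E M_R^2\ge c/\Lambda(0,R)$ for $R\ge1$. It remains to show that the limit exists and is finite. For $\gamma<\gc$ this is clear, since $\Lambda(0,R)\to1/\delta$, and for $\gamma=\gc$ it follows from (b). Let $\gamma>\gc$, so that $\Lambda(0,R)\sim e^{-\delta R}/|\delta|$. As $e^{nR}\sigma(D_R)\to K_0/n$, the identity in \eqref{eq:palm} reduces the claim to the convergence of the two bounded quantities
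\begin{equation}\label{eq:twoquantities}
\mu(\cF(R,e_1)\setminus\cG_R)\qquad\text{and}\qquad\E_R^\circ\Big[\frac{\sigma(V_R\cap D_R)}{\sigma(V_R)}\Big].
\end{equation}

We first localize. Fix $L\ge1$. By \eqref{eq:G} and Lemma \ref{lem:two},
\[
\PP_R^\circ(V_R\cap D(w,R)\ne\varnothing)\le e^{-\mu(\cG_R(w)\setminus\cG_R)}\le Ce^{-aR+a\tau(w,e_1)}.
\]
If $v\in V_R\setminus D_{R-L}$, this event occurs for all $w\in D(v,R)$, and these $w$ satisfy $\tau(w,e_1)\le R-L+1$. Integrating over $w$ with \eqref{eq:onestep} and dividing by $\sigma(D_R)$, we get $\PP_R^\circ(V_R\not\subset D_{R-L})\le Ce^{-|\delta|L}/|\delta|$. Moreover, by Lemma \ref{lem:cut}, the hyperplanes outside $\cG_R$ with $s\le R-2L$ and $S_R(H)\cap D_{R-L}\neq\varnothing$ have measure at most $Ce^{-L}$. In \eqref{eq:twoquantities} we may therefore replace $\sigma(V_R)$ by $\sigma(V_R\cap D_{R-L})$ and discard all hyperplanes with $s\le R-2L$. The error tends to $0$ as $L\to\infty$, uniformly in $R\ge2L$.

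For fixed $L$, use normal coordinates on $\Sp$ at $e_1$, magnified by $e^R$. Describe $H(s,u)$ by $y=R-s$ and the coordinate $z\in\mathbb R^n$ of $u$. The relevant pairs $(y,z)$ lie in a bounded set independent of $R$. On it, the density of $\mu$ converges uniformly to a multiple of $e^{-ny}$, so the Poisson processes converge in total variation. By \eqref{eq:alpha}, $e^R\alpha_R(R-y)$ has a positive finite limit for $y>0$. Thus each shadow converges to a Euclidean ball with centre $z$ and radius depending only on $y$. The caps $D_R$ and $D_{R-L}$ converge to centred closed balls $Q$ and $e^LQ$. By dominated convergence, the measures of the truncated sets $\cF(R,e_1)$ and $\cG_R$ converge. This handles the first quantity, as well as the normalization of $\PP_R^\circ$.

Since the ratio vanishes when $\eta(\cG_R)>0$, it remains to show that its unconditional expectation converges. For almost every finite configuration, the limiting spheres and $\partial Q$ are in general position: those through any given point have linearly independent normals there. Consequently, either the open balls cover $Q$, or the closed balls leave a subset of $Q$ of positive measure uncovered. In the first case the ratio is eventually $0$. In the second, its rescaled numerator and denominator have positive limits. Bounded convergence completes the proof.
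\end{proof}

\section{Shape and volume of the critical visibility region}\label{sec:tree}

From now on $\gamma=\gc$, so that $a=n$ and $\Lambda(t,R)=R-t$.

\subsection{A lower bound for local volumes}

For $0<\eps<1$ and $\xi>0$, let $E_R(\eps,\xi)$ be the event that $\rad Z>\eps R$ and that
\[
\vol\big(Z\cap B_R\cap B(x,4\eps R)\big)\le\xi R^2\quad\text{for some }x\in Z\cap B_R.
\]

\begin{lemma}\label{lem:thin}
For every $\eps\in(0,1)$ we have $\lim_{\xi\downarrow0}\limsup_{R\to\infty}R\,\PP(E_R(\eps,\xi))=0$.
\end{lemma}
\begin{proof}
For an integer $1\le k\le1/\eps$ put $r=k\eps R$, $t=r-\eps R$ and $t'=r-\eps R/2$. Let $U(v,b):=\vol(Z\cap B_r\cap\sC(v,b))$, and call $v\in V_r$ \emph{thin} if $U(v,t)\le\xi R^2$. For large $R$, on $E_R(\eps,\xi)$ there is a thin direction for some $k$. Indeed, if $x=(r_x,v)$ has $r_x\ge\eps R$, take $k=\lfloor r_x/(\eps R)\rfloor$ and use \eqref{eq:dist}. Otherwise take $k=1$ and any direction in $V_{\eps R}$. So we may fix $k$.

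Cover $\Sp$ by at most $Ce^{nt}$ caps of the form $D=D(v_0,t+1)$. Call $w$ \emph{interior} to $D$ if $D(w,t')\subset D$. If $D$ contains a thin direction $v$, then $\sigma(V_r\cap D)>0$, and $U(w,t')\le\xi R^2$ for all interior $w$, because $D\subset D(v,t)$. Apply \eqref{eq:average}, with $r$ in place of $R$, to the set $V_r\cap D$, and take expectations on this event. The non-interior $w$ for which $D(w,r)$ meets $D$ have measure at most $Ce^{-nt}e^{-\eps R/2}$. For them the expected integrand is at most $e^{-\mu(\cG_r)}/\sigma(D_r)\le C$. For interior $w$ we use $\sigma(V_r\cap D)\ge\sigma(V_r\cap D(w,t'))$ and rotate $w$ to $e_1$. Summing over the caps gives
\[
\PP(V_r\text{ contains a thin direction})\le Ce^{-\eps R/2}+\frac C{\eps R}\,\E_r^\circ\big[X_{t',r}\one\{U(e_1,t')\le\xi R^2\}\big].
\]
By Proposition \ref{prop:small}, the variables $X_{t',r}$ are uniformly integrable. It thus suffices to show that $\PP_r^\circ(U(e_1,t')\le\xi R^2)\le C(\xi/\eps^2)^{3/2}$ for large $R$.

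We have $U(e_1,t')\ge c\int_{r-\eps R/4}^rM_\ell(D_{t'})\,\dint\ell$. So on the event in question, $M_\ell(D_{t'})\le y:=C\xi R/\eps$ on at least half of this interval. For $\ell$ in the interval we have $\cG_\ell\subset\cG_r$, so $\eta$ is stochastically larger under $\PP_\ell^\circ$ than under $\PP_r^\circ$. Once $y\ge1$, \eqref{eq:small} gives
\[
\PP_r^\circ(M_\ell(D_{t'})\le y)\le\PP_\ell^\circ(M_\ell(D_{t'})\le y)\le C(\xi/\eps^2)^{3/2}.
\]
Fubini's theorem and Markov's inequality finish the proof.
\end{proof}

\subsection{Convergence to the Brownian tree}

We use the following description of the marginals of $\cT$ \cite[Chapter III, Theorem 4]{LG}. Under $\bn(\dint\mathbf e)\one\{0<t_1<\dots<t_m<\zeta\}\,\dint t_1\cdots\dint t_m$, the subtree spanned by the root and $t_1,\dots,t_m$ is distributed as $2^{m-1}$ times the sum, over all plane binary trees with $m$ leaves, of Lebesgue measure on the $2m-1$ edge lengths.

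\begin{proof}[Proof of Theorem \ref{thm:crt}]
Let $\cZ_R'$ and $\cT'$ be the closures of the open unit balls around the roots of $\cZ_R$ and $\cT$, with the restricted measures. Put $\bQ_R:=\frac R{2\kappa}\PP$. For a rooted metric measure space $\cX$, let $|\cX|$ be its total mass. Sample $m$ independent points from its normalized measure, and let $\Delta_m$ be the matrix of distances between the root and these points.

\emph{Step 1: Moments.} Let $\sT_1$ be Lebesgue measure on $[0,1]$. Unfolding \eqref{eq:T} shows that $\sT_m$ is the sum, over the $(2m-3)!!$ binary trees with $m$ labelled leaves, of Lebesgue measure on the edge lengths, restricted to height at most $1$. Here $b_{ij}$ is the height of the last common ancestor of the leaves $i$ and $j$. Each labelled tree has $2^{m-1}$ plane orderings, so the corresponding measure for $\cT'$ under $\bn$ is $4^{m-1}\sT_m$.

Now apply Proposition \ref{prop:moments} with $t=0$ and $\phi(s)=s/R$. On $B_R$ we have
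\begin{equation}\label{eq:volume}
e^{-nr}\,\frac{\vol(\dint x)}{\beta R^2}=\frac{2\kappa}R\,(1-e^{-2r})^n\,\Pi(\dint x).
\end{equation}
The factors $(1-e^{-2r})^n$ do not affect the limit, since $\sT_m(b_{ii}=0)=0$. By \eqref{eq:dist}, the rescaled distances are $b_{ii}+b_{jj}-2b_{ij}+O(1/R)$. As $2\kappa K=4$, we obtain
\begin{equation}\label{eq:poly}
\bQ_R\big[|\cZ_R'|^mF(\Delta_m)\big]\longrightarrow\bn\big[|\cT'|^mF(\Delta_m)\big]
\end{equation}
for all $m\ge1$ and all bounded continuous $F$.

\emph{Step 2: Size-biased convergence.} Consider the finite measures $\widehat\bQ_R=|\cZ_R'|\,\bQ_R$ and $\widehat\bn=|\cT'|\,\bn$. We show that the law of $\cX=\cZ_R'$ under $\widehat\bQ_R$ converges to that of $\cT'$ under $\widehat\bn$. We have $\widehat\bn[|\cT'|^k]\le4^k(2k-1)!!\le8^kk!$. So \eqref{eq:poly} and the method of moments show that the law of $|\cX|$ converges, and so does its law weighted by $|\cX|^mF(\Delta_m)$ for bounded continuous $F\ge0$. The limit law of $|\cX|$ has no atom at $0$, so we may divide by $|\cX|^m$. Thus $(|\cX|,\Delta_m)$ converges in law. Hence so does the finite space $\cX^{(m)}$ that consists of the root and the sampled points, each sampled point carrying mass $|\cX|/m$.

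The space $\cT'$ is compact and its measure has full support, so $(\cT')^{(m)}\to\cT'$ almost surely. By the standard approximation theorem \cite[Theorem 3.2]{Bil}, it remains to check that for every $\eps\in(0,1)$,
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\limsup_{R\to\infty}\widehat\bQ_R\big(d_{\rm GHP}(\cX,\cX^{(m)})>C\eps\big)=0.
\end{equation}
If $\rad Z\le\eps R$, the distance is at most $C\eps$. Suppose next that $\rad Z>\eps R$, that $|\cX|\le A$ and that $E_R(\eps,\xi)$ fails. Then all open balls of radius $5\eps$ in $\cX$ have mass at least $\xi/\beta$. The Voronoi cells of a maximal $10\eps$-separated set partition $\cX$ into at most $A\beta/\xi$ sets, each of diameter at most $20\eps$ and mass at least $\xi/\beta$. By the law of large numbers for these cells, $d_{\rm GHP}(\cX,\cX^{(m)})\le C\eps$ with probability tending to $1$ as $m\to\infty$, uniformly over such spaces. The remaining configurations have $\widehat\bQ_R$-measure at most $\widehat\bQ_R(|\cX|>A)+A\,\bQ_R(E_R(\eps,\xi))$. By Lemma \ref{lem:thin}, the upper limit of this bound is arbitrarily small if we take first $A$ large and then $\xi$ small. This proves \eqref{eq:approx}.

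\emph{Step 3: Removing the bias and the truncation.} Let $\Psi$ be bounded and continuous, and let $0<\eps<1$. Then
\[
\bQ_R\big[\Psi(\cZ_R')\one\{\rad Z>\eps R\}\big]\longrightarrow\bn\big[\Psi(\cT')\one\{\sup\mathbf e>\eps\}\big].
\]
Indeed, on $\{|\cX|>\xi\}$ this follows from Step 2 after division by $|\cX|$, for all but countably many $\xi>0$. The rest is negligible as $\xi\downarrow0$, by Lemma \ref{lem:thin} on the left and by dominated convergence on the right. So $\cZ_R'$ given $\rad Z>\eps R$ converges in law to $\cT'$ given $\sup\mathbf e>\eps$. Under these conditional laws, the truncation changes the space with probability at most $\eps+o(1)$, by Theorem \ref{thm:main}(b) and \eqref{eq:ito}. Replace $R$ by $R/\eps$, and multiply distances by $1/\eps$ and masses by $1/\eps^2$. By Brownian scaling, the theorem follows as $\eps\downarrow0$.
\end{proof}

\subsection{The tail of the volume}

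\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Theorems \ref{thm:main}(b) and \ref{thm:crt} at radius $\eps R$, together with Brownian scaling, give
\[
\bQ_R\big(\vol(Z)>\beta R^2,\ \rad Z>\eps R\big)\longrightarrow\bn(\zeta>1,\ \sup\mathbf e>\eps).
\]
By Markov's inequality and \eqref{eq:volume}, $\bQ_R(\vol(Z)>\beta R^2,\ \rad Z\le\eps R)\le\eps$. Letting $\eps\downarrow0$ and using \eqref{eq:ito}, we find
\[
\PP(\vol(Z)>\beta R^2)\sim\frac{2\kappa}{\sqrt{2\pi}\,R}.
\]
Substituting $y=\beta R^2$ with $\beta=2^{-d}\omega_d/\kappa$ gives the assertion.
\end{proof}

\end{document}
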